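# A one-function proof of the fractional Kuran theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Dipierro and Valdinoci proved that the mean value property of $s$-harmonic functions characterizes balls. We give a self-contained calculus proof, by testing the hypothesis on the single function $2R^s-(R+x_1)_+^s-(R-x_1)_+^s$. Its sign comes from concavity. Its $s$-harmonicity and its mean value on a ball both come from the formula for the product of the roots of a quadratic.

## 1. The theorem

Fix $n\ge1$ and $s\in(0,1)$. Write $t_+=\max(t,0)$, and let $B_r\subset\mathbb R^n$ be the open ball of radius $r$ centred at $0$. The fractional Laplacian is

$$
(-\Delta)^su(x)=\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{u(x)-u(x-y)}{|y|^{n+2s}}\,dy
=\frac12\,\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{n+2s}}\,dy. \tag{1}
$$

For an open set $\Omega$, let $\mathcal H^s(\Omega)$ be the space of $u\in C(\mathbb R^n)$ such that

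$$
\int_{\mathbb R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy<\infty
\qquad\text{and}\qquad (-\Delta)^su=0\ \text{ in }\Omega .
$$

Let $\mu_r$ be the probability measure on $\{|y|>r\}$ given by

$$
d\mu_r(y)=\frac{c(n,s)\,r^{2s}}{(|y|^2-r^2)^s\,|y|^n}\,dy .
$$

The value of the normalizing constant $c(n,s)>0$ plays no role.

**Theorem** (Bucur–Dipierro–Valdinoci [3, Theorem 1.1]). *Let $\Omega\subset\mathbb R^n$ be a bounded open set containing $0$, and let $r=\operatorname{dist}(0,\partial\Omega)$. Suppose that*

$$
u(0)=\frac1{\mu_r(\mathbb R^n\setminus\Omega)}\int_{\mathbb R^n\setminus\Omega}u\,d\mu_r \tag{2}
$$

*for every $u\in\mathcal H^s(\Omega)$. Then $\Omega=B_r$.*

No regularity or connectedness of $\Omega$ is assumed.

### Previous proofs

The classical model is Kuran's theorem for harmonic functions [7]. Kuran subtracts the mean value identities for $\Omega$ and $B_r$, applied to a harmonic function that vanishes at $0$ and is positive on $\Omega\setminus B_r$.

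I know of two proofs of the fractional theorem, both in [3].

- The shorter one follows Kuran's scheme. It obtains the test function from the theorem of Dipierro, Savin and Valdinoci [5] that every smooth function can be locally approximated by $s$-harmonic functions. (Krylov [6] gave another approach to this approximation.) It also uses Riesz's mean value formula for general $s$-harmonic functions [10].
- The other uses the Dirichlet problem on approximating domains, the maximum principle, and boundary estimates for the Poisson kernel of $C^{1,1}$ sets.

### What is new

We keep Kuran's subtraction and use none of the other tools just listed. The new points are an explicit test function and a direct verification of its properties from one elementary identity. Section 2 is the whole proof, for all $n\ge1$ and $s\in(0,1)$, and it assumes only basic Lebesgue integration. Section 3 shows that the same argument also covers unbounded sets contained in a half-space.

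The statement of the Lemma below is not new in substance. It could be deduced from Riesz's formula and the well-known $s$-harmonicity of $(x_1)_+^s$ in a half-space (see [4]). I have not found its level-set proof, or this application of it, in the literature.

Measuring a level set by Vieta's formulas is an idea associated with Boole [1] and Loomis [9]. Passing from mean values to $s$-harmonicity by shrinking the radius is standard; see [2, Theorem 2.2]. Kuznetsov [8] used an explicit solution with an interior minimum to prove a Kuran-type theorem for the modified Helmholtz equation.

## 2. The proof

For $a>0$, put

$$
u_a(y)=2a^s-(a+y_1)_+^s-(a-y_1)_+^s,\qquad y\in\mathbb R^n .
$$

This function is continuous and even, is smooth in the slab $\{|y_1|<a\}$, vanishes at $0$, and is $O(|y|^s)$ at infinity. Hence, for some $C=C(a,s)$,

$$
|u_a(y)|\le C\min\bigl(|y|^2,|y|^s\bigr). \tag{3}
$$

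**Lemma.** *For $0\le\rho<a$,*

$$
\int_{|y|>\rho}\frac{u_a(y)}{(|y|^2-\rho^2)^s\,|y|^n}\,dy=0. \tag{4}
$$

*Proof.* The integral converges absolutely by (3). Suppose first that $\rho>0$. For $|b|\le1$, set

$$
f_b(t)=\frac{(a+bt)_+}{t^2-\rho^2}\quad(|t|>\rho),
\qquad
J(b)=\int_{|t|>\rho}f_b(t)^s\,\frac{dt}{|t|}.
$$

For $\lambda>0$ and $|t|>\rho$, the inequality $f_b(t)>\lambda$ is equivalent to

$$
t^2-\rho^2-\frac{a+bt}{\lambda}<0 .
$$

This quadratic is negative at $t=\pm\rho$, so its roots satisfy $t_1<-\rho$ and $t_2>\rho$. Their product is $-(\rho^2+a/\lambda)$. Thus $\{f_b>\lambda\}=(t_1,-\rho)\cup(\rho,t_2)$, and

$$
\int_{\{f_b>\lambda\}}\frac{dt}{|t|}
=\log\frac{|t_1|\,t_2}{\rho^2}
=\log\Bigl(1+\frac{a}{\lambda\rho^2}\Bigr).
$$

This does not depend on $b$. By the layer-cake formula, $J(b)=J(0)<\infty$. In polar coordinates $y=t\theta$, the integral in (4) equals

$$
\int_{S^{n-1}}\bigl(J(0)-J(\theta_1)\bigr)\,d\theta=0 .
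$$

(For $n=1$, $d\theta$ is counting measure on $\{\pm1\}$.)

Now let $\rho\downarrow0$ in (4). By (3) and scaling, the region $\rho<|y|\le2\rho$ contributes $O(\rho^{2-2s})$. On $|y|>2\rho$, the integrand is dominated by the integrable function $2|u_a(y)|\,|y|^{-n-2s}$. Dominated convergence gives (4) for $\rho=0$. ∎

*Proof of the Theorem.* Choose $R>r$ with $\Omega\subset B_R$. For $|x_1|<R$, the definition of $u_a$ gives

$$
u_R(x+y)+u_R(x-y)-2u_R(x)=u_{R+x_1}(y)+u_{R-x_1}(y).
$$

By (1) and the Lemma with $\rho=0$, it follows that $(-\Delta)^su_R(x)=0$. Together with (3), this shows that $u_R\in\mathcal H^s(\Omega)$.

Since $u_R(0)=0$, hypothesis (2) gives $\int_{\mathbb R^n\setminus\Omega}u_R\,d\mu_r=0$. The Lemma with $\rho=r$ gives $\int_{|y|>r}u_R\,d\mu_r=0$. Subtracting,

$$
\int_{\Omega\setminus\overline{B_r}}u_R\,d\mu_r=0 .
$$

By strict concavity of $t\mapsto t^s$, we have $u_R(y)>0$ whenever $0<|y_1|<R$, hence almost everywhere in $\Omega$. The density of $\mu_r$ is positive outside $\overline{B_r}$. So the open set $\Omega\setminus\overline{B_r}$ has Lebesgue measure zero, and is therefore empty.

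By the definition of $r$, we now have $B_r\subset\Omega\subset\overline{B_r}$. Since $\Omega$ is open, $\Omega=B_r$. ∎

## 3. Three by-products

These are not needed for the proof above.

**(a) One bounded test function suffices.** The function $w=u_R-u_{2R}$ is bounded, because $|p_+^s-q_+^s|\le|p-q|^s$. For $0<|y_1|<a$, strict convexity of $t\mapsto t^{s-1}$ gives

$$
\partial_a u_a(y)=s\bigl(2a^{s-1}-(a+y_1)^{s-1}-(a-y_1)^{s-1}\bigr)<0 .
$$

Hence $w(y)>0$ for $0<|y_1|<R$. By linearity, $w\in\mathcal H^s(\Omega)$ and $w(0)=\int w\,d\mu_r=0$. The proof therefore works with $w$ in place of $u_R$.

**(b) The Theorem remains true if "bounded" is replaced by "contained in a half-space".** After a rotation, $\Omega\subset\{x_1>-R\}$ for some $R>r$. For $a\ge R$, the function $h_a(x)=(a+x_1)_+^s-a^s$ satisfies

$$
2h_a(x)-h_a(x+y)-h_a(x-y)=u_{a+x_1}(y)\qquad(x_1>-a).
$$

The Lemma with $\rho=0$ shows that $h_a\in\mathcal H^s(\Omega)$. Taking $x=0$ and $\rho=r$, and using the symmetry of $\mu_r$, we get $\int h_a\,d\mu_r=0$. So

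$$
v(x)=2^{1-s}h_{2R}(x)-h_R(x)=2\Bigl(R+\frac{x_1}2\Bigr)_+^s-R^s-(R+x_1)_+^s
$$

belongs to $\mathcal H^s(\Omega)$, and $v(0)=\int v\,d\mu_r=0$. By strict concavity, $v(x)>0$ whenever $x_1>-R$ and $x_1\ne0$. The subtraction argument, applied to $v$, gives $\Omega=B_r$.

**(c) The gap $G_r^*$ is infinite unless $\Omega=B_r$.** For a bounded open set $\Omega\ni0$ with $r=\operatorname{dist}(0,\partial\Omega)$, the paper [3] considers

$$
G_r^*(\Omega)=\sup_{u}
\frac{\Bigl|u(0)-\mu_r(\mathbb R^n\setminus\Omega)^{-1}\int_{\mathbb R^n\setminus\Omega}u\,d\mu_r\Bigr|}{\bigl|\int u\,d\mu_r\bigr|},
$$

where we take the supremum over $u\in\mathcal H^s(\Omega)$ with nonzero denominator. Theorem 1.3 of [3] shows that the supremum of $G_r^*(\Omega)$ over all such sets with smooth boundary is infinite.

In fact, $G_r^*(\Omega)=\infty$ for each individual $\Omega\ne B_r$. Take $u=u_R+\varepsilon$ with $\varepsilon>0$. The denominator is $\varepsilon$, while the numerator is the fixed positive number

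$$
\frac1{\mu_r(\mathbb R^n\setminus\Omega)}\int_{\Omega\setminus\overline{B_r}}u_R\,d\mu_r .
$$

Letting $\varepsilon\downarrow0$ proves the claim.
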